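\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Pairs of critical points of a random plane wave]
{A short proof of the two point asymptotics\\ for critical points of a random plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beliaev, Cammarota and Wigman found the asymptotics of the second factorial moment of the number of critical points of the random plane wave in a disc of small radius $\rho$, and estimated the contribution of each type of pair. We give a short proof of their theorem, with all its error terms. It uses the Kac--Rice formula, Taylor's formula in one variable and the covariances of six derivatives at a single point. The proof improves the bound for maximum--minimum pairs from $O(\rho^{12})$ to $O(\rho^{14})$. A separate argument shows that the true order is $\rho^{41}$.
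\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The random plane wave}

Berry \cite{Berry} proposed that a high energy Laplace eigenfunction on a chaotic domain looks locally like a random sum of plane waves of a common wavelength. After scaling the wave number to $1$, the model is the \emph{random plane wave}: the centred Gaussian field $\Psi$ on $\R^2$ with covariance
\begin{equation}\label{eq:cov}
\E[\Psi(z)\Psi(w)]=J_0(|z-w|)=\frac1{2\pi}\int_0^{2\pi}e^{i\langle z-w,(\cos\theta,\sin\theta)\rangle}\,d\theta .
\end{equation}
Its law is invariant under rigid motions and under $\Psi\mapsto-\Psi$. Its sample functions are smooth and satisfy the Helmholtz equation, which we write in terms of the Hessian $H_\Psi$ as
\begin{equation}\label{eq:helmholtz}
\tr H_\Psi=-\Psi .
\end{equation}

\subsection{Critical points}

Let $\N^c_\rho$ count the critical points of $\Psi$ in a disc $\B(\rho)$ of radius $\rho$. Let $\N^{max}_\rho$, $\N^{min}_\rho$, $\N^{e}_\rho$ and $\N^{saddle}_\rho$ count the maxima, minima, extrema and saddles among them. Although the critical points look very evenly spread in simulations, the expected number of pairs in a small disc has the same order as for a Poisson process. This is the content of the main theorem of Beliaev, Cammarota and Wigman \cite[Theorem 1.2]{BCW}, which we reprove here.

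\begin{theorem}\label{thm:main}
As $\rho\to0$,
\begin{align}
\label{eq:all}
&\E[\N^c_\rho(\N^c_\rho-1)]=\frac{1}{2^5\,3\sqrt3}\,\rho^4+O(\rho^6),\\
\label{eq:maxmax}
&\E[\N^{max}_\rho(\N^{max}_\rho-1)]=\E[\N^{min}_\rho(\N^{min}_\rho-1)]=O(\rho^7\log(1/\rho)),\\
\label{eq:ee}
&\E[\N^{e}_\rho(\N^{e}_\rho-1)]=O(\rho^7\log(1/\rho)),\\
\label{eq:ss}
&\E[\N^{saddle}_\rho(\N^{saddle}_\rho-1)]=O(\rho^7\log(1/\rho)),\\
\label{eq:maxmin}
&\E[\N^{max}_\rho\N^{min}_\rho]=O(\rho^{14}),\\
\label{eq:es}
&\E[\N^{e}_\rho\N^{saddle}_\rho]=\frac{1}{2^6\,3\sqrt3}\,\rho^4+O(\rho^6).
\end{align}
\end{theorem}

In \cite{BCW} the right side of \eqref{eq:maxmin} is $O(\rho^{12})$, and the authors expected this not to be sharp. The following complement gives the exact order. It appears to be new, and it is not used in the proof of the theorem.

\begin{proposition}\label{prop:sharp}
There is a constant $c>0$ such that $\E[\N^{max}_\rho\N^{min}_\rho]\sim c\rho^{41}$ as $\rho\to0$.
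\end{proposition}

The proof in \cite{BCW}, extended to other isotropic fields in \cite{BCW2}, diagonalises the $6\times6$ conditional covariance matrix of two Hessians. Its eigenvalues and eigenvectors are then expanded in the distance between the points, a step carried out in \cite{BCW} by computer algebra. Aza\"is and Delmas \cite{AD} treat isotropic fields in all dimensions by means of random matrices.

Two other works are closer to our approach. Klein and Agam \cite[Appendix A]{KA}, in a physics paper that predates \cite{BCW}, pass to the sum and difference of the two Hessians. By expanding covariance matrices they find that the product of the determinants is minus a square to leading order. Ladgham and Lachi\`eze-Rey \cite{LL} use Taylor expansions of the field. For general isotropic planar fields, their Theorem 5.1 gives the leading term in \eqref{eq:all} and the exact orders $\rho^7$ in \eqref{eq:ee} and $\rho^7\log(1/\rho)$ in \eqref{eq:ss}. It does not include the error terms $O(\rho^6)$ or a counterpart of \eqref{eq:maxmin}.

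\subsection{Outline of the proofs}

We place the two critical points at $(\pm h,0)$ and replace the two gradients by their mean and their difference quotient. This use of divided differences is standard; see \cite{Cuzick} and the account in \cite{GS}. We then apply the same two operations to the scalar function $t\mapsto\det H_\Psi(t,0)$. This gives in a few lines the estimate \eqref{eq:key}, a pathwise form of the expansion in \cite{KA}, and its expectation yields \eqref{eq:all}.

As in \cite{BCW}, determinants of equal sign force a product of two Gaussian variables to be small. We turn this into a pointwise inequality and one elementary integral. For a maximum and a minimum no small probability has to be estimated. The traces of the Hessians differ by $O(h^3)$, a fact which comes out of the computed expansions in \cite{BCW} and is immediate from \eqref{eq:helmholtz}. Since the Hessians are definite of opposite signs, both of them are $O(h^3)$.

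Thus the joint law of the two Hessians is never computed, and no Taylor coefficient beyond the leading one is needed. Theorem \ref{thm:main} is proved in Section \ref{sec:moment}, with its one Gaussian computation in Appendix \ref{app}. Section \ref{sec:sharp} proves Proposition \ref{prop:sharp}.

\section{Second factorial moment}\label{sec:moment}

\subsection{The Kac--Rice formula for pairs of critical points}

Almost surely all critical points of $\Psi$ are non-degenerate \cite[Proposition 6.5]{AW}, so their types are determined by their Hessians. We use the Kac--Rice formula in the following form (\cite[Theorems 6.3 and 6.4]{AW}; see also \cite[Appendix A]{AD}). Let $S$ be an open set of pairs of symmetric $2\times2$ matrices. Suppose that $(\nabla\Psi(z),\nabla\Psi(w))$ has a density $\phi_{z,w}$ for all distinct $z,w\in\B(\rho)$. Then the expected number of ordered pairs of distinct critical points $z,w\in\B(\rho)$ with $(H_\Psi(z),H_\Psi(w))\in S$ is the integral over $\B(\rho)\times\B(\rho)$ of
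\[
K^S=\phi_{z,w}(0)\,\E\big[\,|\det H_\Psi(z)\det H_\Psi(w)|\,\mathbf 1_S(H_\Psi(z),H_\Psi(w))\ \big|\ \nabla\Psi(z)=\nabla\Psi(w)=0\big].
\]
Our sets $S$ only prescribe the types of the two points. Hence $K^S$ is a function of $r=|z-w|$, and we may take the points to be $(\pm h,0)$, where $h=r/2$. From now on $h\in(0,1)$ is small, and $C$ and the constants in $O(\cdot)$ are absolute.

For a smooth function $g$ of one variable put
\[
\mu g=\frac{g(h)+g(-h)}2,\qquad \delta g=\frac{g(h)-g(-h)}{2h},\qquad\text{so that}\qquad g(\pm h)=\mu g\pm h\,\delta g .
\]
By Taylor's formula,
\begin{equation}\label{eq:taylor}
|\mu g-g(0)|\le h^2\max_{[-1,1]}|g''|,\qquad |\delta g-g'(0)|\le h^2\max_{[-1,1]}|g'''| .
\end{equation}
We apply $\mu$ and $\delta$ to functions of $(x,y)\in\R^2$ by restricting them to the $x$-axis. Define
\[
V_h=(\mu\Psi_x,\mu\Psi_y,\delta\Psi_x,\delta\Psi_y),\qquad H(t)=H_\Psi(t,0),\qquad D(t)=\det H(t).
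\]
Let $p_h$ be the density of $V_h$ at $0$, and let $\E_h$ denote expectation given $V_h=0$. The conditioned field, defined by Gaussian regression, is still a smooth solution of \eqref{eq:helmholtz}. The linear map taking the two gradients to $V_h$ has determinant $\pm(2h)^{-2}$, so
\begin{equation}\label{eq:KR}
K^S(2h)=\frac{p_h}{4h^2}\,\E_h\big[\,|D(h)D(-h)|\,\mathbf 1_S(H(h),H(-h))\big].
\end{equation}
We will estimate the integrand in terms of
\[
X=\Psi_{xxx}(0),\qquad Y=\Psi_{yy}(0),\qquad M=1+\max_{|\alpha|\le5}\ \max_{|t|\le1}|\partial^\alpha\Psi(t,0)| .
\]
The next lemma, proved in Appendix \ref{app}, is all we need to know about their law. In particular it shows that the Kac--Rice formula applies for small $\rho$.

\begin{lemma}\label{lem:gauss}
For small $h$ the vector $V_h$ is non-degenerate, and
\begin{equation}\label{eq:constants}
p_h=\frac{4}{\sqrt3\,\pi^2}+O(h^2),\qquad \E_h[X^2Y^2]=\frac1{96}+O(h^2).
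\end{equation}
Moreover, for every Borel function $f\ge0$,
\begin{equation}\label{eq:domination}
\E_h[M^8f(X,Y)]\le C\iint_{\R^2}\frac{f(a,b)\,da\,db}{(1+a^2)(1+b^2)} .
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

Assume throughout that $V_h=0$. Since $\delta\Psi_x=\delta\Psi_y=0$, \eqref{eq:taylor} shows that $\Psi_{xx}(0)$ and $\Psi_{xy}(0)$ are $O(h^2M)$. From
\[
D=\Psi_{xx}\Psi_{yy}-\Psi_{xy}^2,\qquad
D'=\Psi_{xxx}\Psi_{yy}+\Psi_{xx}\Psi_{xyy}-2\Psi_{xy}\Psi_{xxy}
\]
we get $D(0)=O(h^2M^2)$ and $D'(0)=XY+O(h^2M^2)$. As $D''$ and $D'''$ are $O(M^2)$ on $[-1,1]$, a second use of \eqref{eq:taylor} gives $\mu D=O(h^2M^2)$ and $\delta D=XY+O(h^2M^2)$. Therefore
\begin{equation}\label{eq:key}
D(h)D(-h)=(\mu D)^2-h^2(\delta D)^2=-h^2X^2Y^2+O(h^4M^4).
\end{equation}

\medskip
\noindent{\bf All pairs.}
By \eqref{eq:key} we have $|D(h)D(-h)|=h^2X^2Y^2+O(h^4M^4)$, and $\E_h[M^4]\le C$ by \eqref{eq:domination} with $f=1$. So, with no restriction on the types, \eqref{eq:KR} and \eqref{eq:constants} give
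\[
K^S(r)=\frac1{96\sqrt3\,\pi^2}+O(r^2).
\]
Integrating over $\B(\rho)\times\B(\rho)$, which has volume $\pi^2\rho^4$, proves \eqref{eq:all}.

\medskip
\noindent{\bf Two extrema or two saddles.}
This is the event $D(h)D(-h)>0$. On it, \eqref{eq:key} implies both $D(h)D(-h)\le Ch^4M^4$ and $h^2+X^2Y^2\le Ch^2M^4$. Multiplying the two inequalities, we find
\[
D(h)D(-h)\le\frac{Ch^6M^8}{h^2+X^2Y^2}.
\]
By \eqref{eq:domination}, the $\E_h$-expectation of the right side is at most
\[
Ch^6\iint_{\R^2}\frac{da\,db}{(h^2+a^2b^2)(1+a^2)(1+b^2)}
=C\pi h^5\int_\R\frac{db}{(h+|b|)(1+b^2)}=O(h^5\log(1/h)).
\]
Thus $K^S(r)=O(r^3\log(1/r))$, and integration gives \eqref{eq:ee} and \eqref{eq:ss}. The two moments in \eqref{eq:maxmax} are bounded by the one in \eqref{eq:ee}, and they are equal by the symmetry $\Psi\mapsto-\Psi$.

\medskip
\noindent{\bf A maximum and a minimum.}
By \eqref{eq:taylor}, both $\delta\Psi$ and $\mu\Psi_x$ equal $\Psi_x(0)+O(h^2M)$. Since $\mu\Psi_x=0$, we have $\delta\Psi=O(h^2M)$, and \eqref{eq:helmholtz} gives
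\[
\tr H(-h)-\tr H(h)=2h\,\delta\Psi=O(h^3M).
\]
At a maximum and a minimum the traces have opposite signs, so each of them is $O(h^3M)$. A definite $2\times2$ matrix $A$ satisfies $0<\det A\le(\tr A)^2/4$. Hence $D(h)D(-h)=O(h^{12}M^4)$ on this event. Now \eqref{eq:KR} gives $K^S(r)=O(r^{10})$, and \eqref{eq:maxmin} follows.

\medskip
\noindent{\bf An extremum and a saddle.}
Of the ordered pairs counted in \eqref{eq:all}, exactly $2\N^e_\rho\N^{saddle}_\rho$ are counted in neither \eqref{eq:ee} nor \eqref{eq:ss}. Subtracting gives \eqref{eq:es}. \qed

\section{The exact order for a maximum and a minimum}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $u(t)=\Psi(t,0)$ and $v(t)=\Psi_y(t,0)$. Then
\[
V_h=(\mu u',\mu v,\delta u',\delta v),\qquad H=\begin{pmatrix}u''&v'\\ v'&-u-u''\end{pmatrix}.
\]
Consider the Gaussian vector
\[
U_h=\Big(\frac{\mu u''-\delta u'}{h^2},\ \ \delta u'',\ \ \frac{\mu v'-\delta v}{h^2},\ \ \delta v',\ \ \mu u,\ \ \frac{\delta u-\mu u'+\frac13h^2\,\delta u''}{h^4}\Big).
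\]
By Taylor's formula, as $h\to0$ the vector $(V_h,U_h)$ converges almost surely to
\[
\big(u',\ v,\ u'',\ v',\ \tfrac13u^{(4)},\ u''',\ \tfrac13v''',\ v'',\ u,\ \tfrac1{45}u^{(5)}\big)(0).
\]
Since the vectors are Gaussian, their covariance matrices converge too. Under the isometry \eqref{eq:isometry}, the entries of the limit become non-zero multiples of $\cos^k\theta$ ($0\le k\le5$) and $\sin\theta\cos^k\theta$ ($0\le k\le3$). These functions are linearly independent, so the limit is non-degenerate. Consequently the density $q_h$ of $U_h$ given $V_h=0$ converges locally uniformly to a Gaussian density $q_0>0$ on $\R^6$, and $q_h(\xi)\le Ce^{-|\xi|^2/C}$ for small $h$.

Make the linear substitution
\[
U_h=T_hs:=\big(h^3s_1,\ h^4s_2,\ h^3s_3,\ h^4s_4,\ h^5s_5,\ s_6+\tfrac13h^2s_2\big),\qquad \det T_h=h^{19}.
\]
When $V_h=0$, it gives
\[
u''(\pm h)=h^5(s_1\pm s_2),\qquad v'(\pm h)=h^5(s_3\pm s_4),\qquad u(\pm h)=h^5(s_5\pm s_6).
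\]
So $H(\pm h)=h^5A_\pm(s)$, where $s\mapsto(A_+,A_-)$ is a linear bijection onto the pairs of symmetric matrices and does not depend on $h$. Let $\Gamma$ be the non-empty open cone of those $s$ for which $A_+$ is negative definite and $A_-$ is positive definite. For maximum--minimum pairs, \eqref{eq:KR} becomes
\[
K^S(2h)=\frac{p_h}{4h^2}\,h^{20}\,h^{19}\int_\Gamma\det A_+(s)\,\det A_-(s)\,q_h(T_hs)\,ds .
\]
On $\Gamma$ we have $|\tr A_+|+|\tr A_-|=\tr A_--\tr A_+=2s_6$. The entries of a definite matrix are bounded by the modulus of its trace, so $|s|\le Cs_6$ on $\Gamma$. For small $h$ it follows that $|T_hs|\ge s_6/2\ge|s|/(2C)$ there. By dominated convergence the integral tends to
\[
\int_\Gamma\det A_+(s)\,\det A_-(s)\,q_0(0,0,0,0,0,s_6)\,ds\in(0,\infty).
\]
Hence $K^S(r)\sim c'r^{37}$ for some $c'>0$, and it remains to integrate over $\B(\rho)\times\B(\rho)$.
\end{proof}

\appendix

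\section{Covariances and conditional moments}\label{app}

We prove Lemma \ref{lem:gauss} by comparing $W_h=(V_h,X,Y)$ with $W_0=(V_0,X,Y)$, where $V_0=(\Psi_x,\Psi_y,\Psi_{xx},\Psi_{xy})(0)$. Let $\Sigma_h$ be the covariance matrix of $W_h$.

\subsection{Covariances at one point}

Differentiating \eqref{eq:cov} shows that
\begin{equation}\label{eq:isometry}
\partial_x^j\partial_y^k\Psi(0)\longmapsto(i\cos\theta)^j(i\sin\theta)^k
\end{equation}
defines an isometry into $L^2(d\theta/2\pi)$. In particular, by stationarity, every derivative of $\Psi$ at every point has variance at most $1$. The entries of $W_0$ have variances
\[
\tfrac12,\quad\tfrac12,\quad\tfrac38,\quad\tfrac18,\quad\tfrac5{16},\quad\tfrac38 .
\]
By parity they are uncorrelated, except that $\E[\Psi_x(0)X]=-\frac38$ and $\E[\Psi_{xx}(0)Y]=\frac18$. So, given $V_0=0$, the variables $X$ and $Y$ are independent, with variances
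\[
\frac5{16}-\frac{(3/8)^2}{1/2}=\frac1{32}\qquad\text{and}\qquad\frac38-\frac{(1/8)^2}{3/8}=\frac13 .
\]
Thus $\Sigma_0$ is invertible, $\E_0[X^2Y^2]=1/96$, and $p_0=(2\pi)^{-2}(3/256)^{-1/2}=4/(\sqrt3\,\pi^2)$.

\subsection{Proof of Lemma \ref{lem:gauss}}

The inequality $\max_{[-1,1]}|g|\le\int_{-1}^1(|g|+|g'|)$ gives
\begin{equation}\label{eq:sobolev}
M\le1+\sum_{|\alpha|\le6}\int_{-1}^1|\partial^\alpha\Psi(t,0)|\,dt,
\end{equation}
so $\E[M^2]<\infty$. By \eqref{eq:taylor} we have $|W_h-W_0|\le Ch^2M$, and hence $\Sigma_h=\Sigma_0+O(h^2)$. In particular, for small $h$ the matrix $\Sigma_h$ is invertible, and $\Sigma_h$ and $\Sigma_h^{-1}$ are bounded. Both $p_h$ and $\E_h[X^2Y^2]$ are smooth functions of the positive definite matrix $\Sigma_h$, which proves \eqref{eq:constants}.

Given $W_h=\xi$, each $Z=\partial^\alpha\Psi(t,0)$ is Gaussian, with variance at most $1$ and mean $\cov(Z,W_h)\Sigma_h^{-1}\xi=O(|\xi|)$. Minkowski's inequality applied to \eqref{eq:sobolev} yields
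\[
\E_h[M^8\mid X=a,\ Y=b]\le C(1+|a|+|b|)^8 .
\]
The density of $(X,Y)$ given $V_h=0$ is at most $Ce^{-(a^2+b^2)/C}$. The product of these two bounds is at most $C(1+a^2)^{-1}(1+b^2)^{-1}$, which proves \eqref{eq:domination}. \qed

\end{document}
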